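\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bin}{\{0,1\}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\QD}{\mathsf{QD}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Find}{\mathsf{FIND}}
\newcommand{\dw}{\QS^{\mathsf{dec}}_{\mathsf{weak}}}
\newcommand{\ds}{\QS^{\mathsf{dec}}_{\mathsf{str}}}
\newcommand{\iw}{\QS^{\mathsf{ind}}_{\mathsf{weak}}}
\newcommand{\is}{\QS^{\mathsf{ind}}_{\mathsf{str}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
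\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\diag}{\operatorname{diag}}

\title{Quantum sabotage complexity and the hybrid argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Q$ denote bounded-error quantum query complexity. A sabotaged input of a Boolean function $f$ is formed from a $0$-input and a $1$-input by overwriting all positions on which they differ with $*$, or all of them with $\dagger$. We study the quantum cost of detecting the sabotage.

Cornelissen, Mande and Patro (FSTTCS 2024) considered four versions of this task. The algorithm must either name the symbol or locate a sabotaged position, and it may or may not have access to the two original inputs. With this access, they showed that naming costs $O(\Q(f))$ queries and that locating costs $O(\Q(f)^{3/2})$ queries. Their work leaves open whether the other three versions can be solved with $O(\Q(f))$ queries, and whether the four versions differ.

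We settle both questions. For every partial Boolean function the four versions have the same complexity up to constant factors, and this complexity $\QS(f)$ is $O(\Q(f))$.

Both statements follow from a theorem about arbitrary quantum query algorithms. Suppose that each string in a given set has some erased positions, and that it can be filled in two ways on which the final states of a $T$-query algorithm are at distance at least $\delta$. Then an erased position can be found with $O(T/\delta)$ queries to the erased string alone. This bound is optimal, and improves on the bound $O(T^{3/2}/\delta)$ given by the semi-classical one-way to hiding theorem.

In the other direction, we show that every total function has degree $\widetilde{O}(\QS(f)^3)$ and deterministic query complexity $\widetilde{O}(\QS(f)^5)$. The previous exponents were $4$ and $6$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
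A query algorithm for a function $f:\mathcal{D}\to\bin$, where $\mathcal{D}\subseteq\bin^n$, learns about its input only by asking for individual bits. We write $\D(f)$, $\R(f)$ and $\Q(f)$ for the number of queries needed by deterministic, randomized and quantum algorithms, the last two with error probability $1/3$. The function is total if $\mathcal{D}=\bin^n$. All functions in this paper are non-constant.

For $x\in f^{-1}(0)$, $y\in f^{-1}(1)$ and a symbol $\sigma$, let $[x,y,\sigma]$ be the string that agrees with $x$ and $y$ where they agree with each other, and equals $\sigma$ elsewhere. The strings $[x,y,*]$ and $[x,y,\dagger]$ are the \emph{sabotaged inputs} of $f$. Given one of them, we may ask for the symbol $\sigma$ (the \emph{decision} problem) or for a position that holds it (the \emph{index} problem). In the \emph{weak} model the algorithm queries the sabotaged input only. In the \emph{strong} model a query to position $i$ also reveals $x_i$ and $y_i$. We denote the four resulting quantum query complexities by $\dw$, $\iw$, $\ds$ and $\is$.

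For classical algorithms these distinctions do not matter. An algorithm that behaves differently on two strings must read a position on which they differ. Until it does, it has seen nothing that depends on the contents of such positions. So all four problems are equally hard, and each can be solved by running an algorithm for $f$ and watching its queries.

This argument fails for quantum algorithms. A quantum algorithm may distinguish two strings while every one of its queries puts only a tiny amplitude on the positions where they differ. Watching the queries can destroy the interference on which it relies. It is natural to ask whether the conclusion of the classical argument survives.

\subsection{Past works on sabotage complexity}
Ben-David and Kothari \cite{BK18} introduced randomized sabotage complexity as a tool for proving composition theorems. They showed that for total functions it suffices to consider inputs with a single sabotaged position. Sanyal \cite{San24} proved a version of this statement with errors, and used it to relate sabotage complexity to product distributions.

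In 2024, Cornelissen, Mande and Patro \cite{CMP24} began the study of the quantum problems. In the strong model they proved
\[
\ds(f)=O(\min\{\Q(f),\sqrt n\})\quad\text{and}\quad \is(f)=O(\min\{\Q(f)^{3/2},\sqrt n\}).
\]
They also proved a lower bound equal to the square root of the fractional block sensitivity. For total $f$, known relations \cite{BBC01,Hua19} then bound $\D(f)$ by the sixth power, and the degree $\deg(f)$ by the fourth power, of the quantum sabotage complexity. For comparison, Kothari \cite{Kot26} recently noted that the degree is at most the $1.943$th power of the randomized sabotage complexity, up to a constant factor.

The general question of locating a position that an algorithm depends on goes back to the hybrid argument of Bennett, Bernstein, Brassard and Vazirani \cite{BBBV97}. Suppose that a $T$-query algorithm has final states at distance $\delta$ on two strings. Then measuring a random query yields a differing position with probability $\Omega(\delta^2/T^2)$. The semi-classical one-way to hiding theorem of Ambainis, Hamburg and Unruh \cite{AHU19} raises this to $\Omega(\delta^2/T)$ when one can test whether a position is a differing one. With amplitude amplification this gives an $O(T^{3/2}/\delta)$-query procedure, and hence the bound $\iw(f)=O(\Q(f)^{3/2})$. To our knowledge this is the best previous bound in terms of $\Q(f)$ for any of $\dw$, $\iw$ and $\is$.

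\subsection{Our results}
Our first result shows that the classical picture carries over. Define $\QS(f):=\iw(f)$, which is the complexity of the hardest of the four problems.

\begin{theorem}
\label{thm:main}
For every (possibly partial) Boolean function $f$,
\begin{enumerate}
\item each of $\dw(f)$, $\ds(f)$ and $\is(f)$ is $\Theta(\QS(f))$, and
\item $\QS(f)=O(\Q(f))$.
\end{enumerate}
\end{theorem}

Part 2 is tight for the OR function. It cannot be reversed, since parity has $\Q=\Theta(n)$ and $\QS=\Theta(\sqrt n)$.

In fact we do not need an algorithm that computes $f$. Let $\QD(f)\le\Q(f)$ be the quantum distinguishing complexity of Ben-David and Kothari \cite{BK19}. It asks only that the output states on $0$-inputs be far from those on $1$-inputs. Let $\QS^1(f)$ be defined like $\QS(f)$, but for inputs with exactly one sabotaged position.

\begin{theorem}
\label{thm:edges}
\begin{enumerate}
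\item For every (possibly partial) Boolean function $f$, $\QS(f)=O(\QD(f))$.
\item For every total Boolean function $f$, $\QS(f)=\Theta(\QS^1(f))$.
\end{enumerate}
\end{theorem}

Both theorems follow from a result that makes no reference to $f$. A \emph{punctured string} over an alphabet $\Sigma$ is a string in $(\Sigma\cup\{\bot\})^n$. Its positions that hold $\bot$ are its \emph{holes}. A \emph{completion} is obtained by filling the holes with symbols of $\Sigma$. For a set $Z$ of punctured strings, $\Find_Z$ is the problem of outputting a hole of a given $z\in Z$.

\begin{theorem}
\label{thm:find}
Let $\A$ be a $T$-query quantum algorithm on $\Sigma^n$, with final state $\psi_x$ on input $x$, and let $\delta>0$. Let $Z$ be a set of punctured strings, each of which has two completions $x,y$ with $\|\psi_x-\psi_y\|\ge\delta$. Then
\[
\Q(\Find_Z)=O(T/\delta),
\]
where the implied constant is absolute.
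\end{theorem}

The two completions may depend on $z$ in any way, and the algorithm for $\Find_Z$ has no access to them. The bound is optimal. Indeed, let $Z$ consist of the strings with one hole and zeros elsewhere. For $T\le\sqrt n/2$, running $T$ Grover iterations gives $\delta=\Theta(T/\sqrt n)$, while $\Q(\Find_Z)=\Omega(\sqrt n)$ \cite{BBBV97}. Theorem~\ref{thm:find} concerns queries only. The algorithm comes from a semidefinite program, and we do not bound its number of gates.

One consequence is that every quantum algorithm can be protected against erasures at a constant cost.

\begin{corollary}
\label{cor:erasure}
Suppose that a relation $F\subseteq\mathcal{D}\times\mathcal{S}$, where $\mathcal{D}\subseteq\Sigma^n$, can be solved with $T$ quantum queries and error probability $1/10$. Then there is an $O(T)$-query quantum algorithm with the following property. For every $x\in\mathcal{D}$ and every $z$ obtained by erasing some positions of $x$, on input $z$ it outputs either a correct answer for $x$ or an erased position, with probability at least $2/3$.
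\end{corollary}

The technical core of Theorem~\ref{thm:find} is an upper bound on the adversary bound $\Adv(Z)$ of the problem $\Find_Z$ (see Section~\ref{sec:adv} for the definition).

\begin{lemma}
\label{lem:core}
Under the hypotheses of Theorem~\ref{thm:find}, $\Adv(Z)=O(T/\delta)$.
\end{lemma}

How small can $\QS(f)$ be? Our last result improves the known bounds for total functions.

\begin{theorem}
\label{thm:deg}
Let $f$ be a total Boolean function and let $q=\QS(f)$. Then $\deg(f)=O(q^3\log^3(2q))$ and $\D(f)=O(q^5\log^3(2q))$.
\end{theorem}

We do not know whether Theorem~\ref{thm:deg} is tight. Parity shows that the first exponent is at least $2$. Ambainis et al.\ \cite{ABB17} constructed total functions with $\D=\widetilde\Omega(\Q^4)$, so by Theorem~\ref{thm:main} the second exponent is at least $4$. A positive answer to the following question would close both gaps.

\begin{question}
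Does $\deg(f)=\widetilde O(\QS(f)^2)$ hold for every total Boolean function $f$?
\end{question}

\subsection{Proof ideas}
We outline the two main arguments. The other statements are short reductions to Theorem~\ref{thm:find}.

\paragraph*{Lemma~\ref{lem:core}}
An adversary matrix for $\Find_Z$ is a matrix $\Gamma$ indexed by $Z$ with two properties. It nearly commutes with a query. And for each $i$, it is negative semidefinite on the strings that have a hole at $i$. We must bound its largest eigenvalue $\lambda$.

As in the usual adversary method \cite{HLS07}, we run $\A$ on a superposition of inputs given by the top eigenvector of $\Gamma$. The difficulty is that $\A$ runs on completions. We know nothing about how $\Gamma$ interacts with the symbols that fill the holes.

We therefore replace $\Gamma$ by $\chi(\Gamma)$, where $\chi$ is a smooth function that equals $1$ at $\lambda$ and vanishes on the non-positive reals. The operator $\chi(\Gamma)$ fixes the initial state, commutes with a query up to an error $O(1/\lambda)$, and has norm $O(1/\lambda)$ on the queries that address a hole. So we can move it through the circuit of $\A$, and at each query it replaces the contents of the holes by a default symbol at a cost of $O(1/\lambda)$. The two runs of $\A$ thus end within $O(T/\lambda)$ of the same vector, and $\delta=O(T/\lambda)$.

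\paragraph*{Theorem~\ref{thm:deg}}
We may assume that $f$ has $d$ variables and degree $d$. Huang \cite{Hua19} found a signed adjacency matrix $A$ of the cube that has an eigenvector of eigenvalue $\sqrt d$ whose support spans only sensitive edges. We weight each edge by the probability that a $T$-query algorithm notices a $*$ placed on it, and call the resulting matrix $H$. Sensitive edges have weight close to $1$, so $AH+HA$ has norm at least $d$. A hybrid argument, applied to all edges at once, shows that this norm is $O(T^3)$.

\section{Preliminaries}
\label{sec:prelims}
We write $[n]=\{1,\ldots,n\}$. For $x\in\bin^n$, $|x|$ is its Hamming weight and $x^{\oplus i}$ is $x$ with bit $i$ flipped. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the operator norm of a matrix. The entrywise product of matrices is denoted by $\circ$, the commutator $MN-NM$ by $[M,N]$, and the adjoint of $M$ by $M^*$. We omit tensor products with the identity.

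\subsection{Quantum query algorithms}
Identify a finite alphabet $\Sigma$ with $\mathbb{Z}_{|\Sigma|}$. For $a\in\Sigma$, let $S_a$ be the involution $\ket{b}\mapsto\ket{a-b}$. The oracle for $x\in\Sigma^n$ acts on an index register and an answer register as
\[
O_x=\proj{0}\otimes I+\sum_{i=1}^n\proj{i}\otimes S_{x_i}.
\]
A $T$-query algorithm is a product $U_TO_xU_{T-1}\cdots O_xU_0$ applied to $\ket{0}$, where the unitaries $U_t$ do not depend on $x$. Its final state is denoted by $\psi_x$, and its output is obtained by measuring $\psi_x$. To avoid additive constants, we require $T\ge1$.

We use two standard facts. First, if each $w_i$ is a fixed function of $x_i$, then a query to $w$ can be simulated by two queries to $x$. Second, the trace distance of two pure states is at most their Euclidean distance. In particular, the probability of any event differs by at most $\|\psi_x-\psi_y\|$ between inputs $x$ and $y$.

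The \emph{quantum distinguishing complexity} $\QD(f)$ is the least $T$ for which some $T$-query algorithm has output states at trace distance at least $1/6$ on every pair $x,y$ with $f(x)\neq f(y)$. Here the algorithm may discard part of its workspace.

\subsection{Sensitivity and degree}
Let $f$ be total. An edge $\{x,x^{\oplus i}\}$ of the cube is \emph{sensitive} if $f(x)\ne f(x^{\oplus i})$. The \emph{block sensitivity} $\bs(f)$ is the largest number of disjoint sets of positions such that, at some common input, flipping any one of the sets changes $f$. The \emph{degree} $\deg(f)$ is the degree of the real multilinear polynomial that equals $f$ on $\bin^n$.

\begin{fact}[\cite{Mid04}]
\label{fact:mid}
For every total Boolean function $f$, $\D(f)\le\bs(f)\deg(f)$.
\end{fact}

\subsection{The adversary bound for finding a hole}
\label{sec:adv}
Let $Z$ be a non-empty set of punctured strings, each with at least one hole. For $i\in[n]$, let $Z_i=\{z\in Z\mid z_i=\bot\}$. Let $\Delta_i$ be the $Z\times Z$ matrix with $\Delta_i[z,z']=1$ if $z_i\neq z'_i$, and $\Delta_i[z,z']=0$ otherwise. Here $\bot$ counts as a symbol.

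\begin{definition}
\label{def:adv}
$\Adv(Z)$ is the supremum of the largest eigenvalue of a real symmetric $Z\times Z$ matrix $\Gamma$ such that, for every $i\in[n]$,
\begin{enumerate}
\item $\|\Gamma\circ\Delta_i\|\le1$, and
\item the principal submatrix $\Gamma[Z_i,Z_i]$ is negative semidefinite.
\end{enumerate}
\end{definition}

This is the adversary bound for relations of Belovs \cite{Bel15} and Belovs and Lee \cite{BL20}, specialized to $\Find_Z$. The next claim is a special case of their results. For completeness, Appendix~\ref{app:claim} derives it from the state conversion theorem of Lee et al.\ \cite{LMR11}.

\begin{claim}
\label{clm:adv}
$\Q(\Find_Z)=O(1+\Adv(Z))$, where the implied constant is absolute.
\end{claim}

\subsection{Sabotage complexity}
\label{sec:sab}
Fix $f$. An instance of sabotage is a triple $(x,y,\sigma)$ with $f(x)=0$, $f(y)=1$ and $\sigma\in\{*,\dagger\}$. In the weak model the input string is $[x,y,\sigma]$. In the strong model it is the string $\langle x,y,\sigma\rangle$ over the alphabet $\bin\times\bin\times\{0,1,*,\dagger\}$ whose $i$th symbol is $(x_i,y_i,[x,y,\sigma]_i)$. The decision problem asks for $\sigma$. The index problem asks for an $i$ with $x_i\ne y_i$.

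A strong query can simulate a weak one, and one more query turns a solution of the index problem into a solution of the decision problem. Therefore
\begin{equation}
\label{eq:order}
\Omega(\ds(f))\le\dw(f),\ \is(f)\le O(\QS(f)).
\end{equation}
Define $Z_f=\{[x,y,\bot]\mid f(x)=0,\ f(y)=1\}$. Renaming symbols gives
\begin{equation}
\label{eq:zf}
\QS(f)=\Theta(\Q(\Find_{Z_f})).
\end{equation}
Finally, sabotaging one of $k$ disjoint sensitive blocks of an input encodes unstructured search on $k$ items. This gives the following special case of the lower bound in \cite{CMP24}.

\begin{fact}[\cite{CMP24}]
\label{fact:bs}
For every total Boolean function $f$, $\bs(f)=O(\QS(f)^2)$.
\end{fact}

\section{Finding a hole}
\label{sec:find}
In this section we prove Lemma~\ref{lem:core}, and deduce Theorem~\ref{thm:find} and Corollary~\ref{cor:erasure}.

Fix once and for all an infinitely differentiable function $\eta:\mathbb{R}\to[0,1]$ with $\eta(0)=1$ and $\eta(t)=0$ for $|t|\ge1$. Write $\eta(t)=\int\widehat\eta(\xi)e^{\mathrm{i}\xi t}\,d\xi$. Since $\widehat\eta$ decays faster than any power,
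\[
c:=\int|\xi|\,|\widehat\eta(\xi)|\,d\xi
\]
is a finite absolute constant. For $\lambda>0$, define $\chi_\lambda(t):=\eta(t/\lambda-1)$. Then $\chi_\lambda(\lambda)=1$, and $\chi_\lambda(t)=0$ for all $t\le0$. The following estimate is standard in the theory of operator Lipschitz functions (see \cite{AP16}).

\begin{lemma}
\label{lem:lip}
For all Hermitian matrices $M,M'$ and every matrix $N$ of the same size,
\[
\|\chi_\lambda(M)N-N\chi_\lambda(M')\|\le\frac{c}{\lambda}\,\|MN-NM'\|.
\]
\end{lemma}
\begin{proof}
For real $s$, differentiating $e^{\mathrm{i}rM}Ne^{\mathrm{i}(s-r)M'}$ with respect to $r$ gives
\[
e^{\mathrm{i}sM}N-Ne^{\mathrm{i}sM'}=\mathrm{i}\int_0^se^{\mathrm{i}rM}(MN-NM')e^{\mathrm{i}(s-r)M'}\,dr .
\]
So the left side has norm at most $|s|\,\|MN-NM'\|$. Now substitute $s=\xi/\lambda$ and integrate, using $\chi_\lambda(M)=\int\widehat\eta(\xi)e^{-\mathrm{i}\xi}e^{\mathrm{i}\xi M/\lambda}\,d\xi$ and the same formula for $M'$.
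\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $\Gamma$ satisfy the two conditions of Definition~\ref{def:adv}. Let $\lambda$ be its largest eigenvalue and $\varphi$ a corresponding unit eigenvector. We may assume that $\lambda>0$. We will show that $\lambda\le8cT/\delta$.

For each $z\in Z$, fix completions $x^0(z)$ and $x^1(z)$ on which the final states of $\A$ are at distance at least $\delta$. Let $\bar z$ be the completion that fills every hole with the symbol $0$. We work in the tensor product of $\mathbb{C}^Z$ with the workspace of $\A$. Define the unitaries
\[
\bO=\sum_{z\in Z}\proj{z}\otimes O_{\bar z}\qquad\text{and}\qquad\bO^b=\sum_{z\in Z}\proj{z}\otimes O_{x^b(z)}\quad(b\in\bin).
\]
Let $P_i$ be the orthogonal projector of $\mathbb{C}^Z$ onto the coordinates in $Z_i$, and let
\[
\bP=\sum_{i=1}^nP_i\otimes\proj{i},
\]
where $\proj{i}$ acts on the index register. Thus $\bP$ projects onto the queries that address a hole. The strings $x^b(z)$ and $\bar z$ agree outside the holes of $z$, so
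\begin{equation}
\label{eq:holes}
\bO^b-\bO=(\bO^b-\bO)\bP .
\end{equation}
Put $G=\chi_\lambda(\Gamma)$. This operator is Hermitian and acts only on $\mathbb{C}^Z$, so it commutes with the unitaries $U_t$ of $\A$.

\paragraph*{The default oracle}
The operator $[\Gamma,\bO]$ is block diagonal with respect to the index register, and its block for index $0$ vanishes. Its block for index $i\in[n]$ is
\[
\sum_{z,z'}\Gamma[z,z']\,|z\rangle\langle z'|\otimes(S_{\bar z'_i}-S_{\bar z_i}).
\]
The terms with $z_i=z'_i$ are zero. Hence this block is the commutator of $\Gamma\circ\Delta_i$ with the unitary $\sum_z\proj{z}\otimes S_{\bar z_i}$, and has norm at most $2$ by condition 1. Lemma~\ref{lem:lip} with $M=M'=\Gamma$ and $N=\bO$ gives
\begin{equation}
\label{eq:comm}
\|[G,\bO]\|\le2c/\lambda .
\end{equation}

\paragraph*{Queries that address a hole}
Let $M'=\bP\Gamma\bP=\sum_iP_i\Gamma P_i\otimes\proj{i}$. By condition 2, $M'$ is negative semidefinite, so $\chi_\lambda(M')=0$. If $z\notin Z_i$ and $z'\in Z_i$, then $z_i\ne z'_i$. Therefore
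\[
\Gamma\bP-\bP M'=(I-\bP)\Gamma\bP=\sum_{i=1}^n(I-P_i)(\Gamma\circ\Delta_i)P_i\otimes\proj{i},
\]
which has norm at most $1$ by condition 1. Lemma~\ref{lem:lip} with $M=\Gamma$ and $N=\bP$ gives
\begin{equation}
\label{eq:small}
\|\bP G\|=\|G\bP\|\le c/\lambda .
\end{equation}

\paragraph*{The hybrid argument}
By (\ref{eq:holes}), we have $\bO^bG-G\bO=(\bO^b-\bO)\bP G-[G,\bO]$. Together with (\ref{eq:comm}) and (\ref{eq:small}), this implies that
\begin{equation}
\label{eq:step}
\|\bO^bG-G\bO\|\le4c/\lambda .
\end{equation}
Let $\bA^b=U_T\bO^b\cdots U_1\bO^bU_0$ and $\bA=U_T\bO\cdots U_1\bO U_0$. Starting from $\bA^bG$, move $G$ to the left through one factor at a time. It commutes with each $U_t$. By (\ref{eq:step}), each replacement of $\bO^bG$ by $G\bO$ changes the product by at most $4c/\lambda$ in norm, because all other factors are unitary. Hence
\[
\|\bA^bG-G\bA\|\le4cT/\lambda\qquad\text{for both }b\in\bin .
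\]
The vector $\Phi=\varphi\otimes\ket{0}$ satisfies $G\Phi=\Phi$. So both $\bA^0\Phi$ and $\bA^1\Phi$ lie within $4cT/\lambda$ of $G\bA\Phi$. We conclude that
\[
\delta^2\le\sum_{z\in Z}|\varphi_z|^2\,\|\psi_{x^0(z)}-\psi_{x^1(z)}\|^2=\|\bA^0\Phi-\bA^1\Phi\|^2\le(8cT/\lambda)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:find}]
Every $z\in Z$ has two distinct completions, and hence has a hole. Also $T/\delta\ge1/2$, since $T\ge1$ and $\delta\le2$. The theorem now follows from Lemma~\ref{lem:core} and Claim~\ref{clm:adv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:erasure}]
Let $\A$ be the given algorithm, and define $\bar z$ as above. Let $Z$ be the set of punctured strings $z$ that have a completion $w$ with $\|\psi_w-\psi_{\bar z}\|\ge1/10$. By Theorem~\ref{thm:find}, $\Find_Z$ has an $O(T)$-query algorithm. Run it three times and query each position that it returns (skip this step if $Z$ is empty). If one of these positions is a hole, output it. Otherwise, run $\A$ on $\bar z$ and output its answer.

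If $z\in Z$, we output a hole with probability at least $26/27$. If $z\notin Z$, then $\|\psi_x-\psi_{\bar z}\|<1/10$. In this case, whenever we run $\A$ on $\bar z$, its answer is correct for $x$ with probability at least $8/10$.
\end{proof}

\section{Sabotage complexity and quantum query complexity}
\label{sec:sabotage}
We now prove Theorems~\ref{thm:main} and~\ref{thm:edges}. In each case we apply Theorem~\ref{thm:find} to a suitable alphabet and suitable completions.

\begin{proof}[Proof of Theorem~\ref{thm:main} Part 1]
By (\ref{eq:order}) and (\ref{eq:zf}), it suffices to show that $\Q(\Find_{Z_f})=O(\ds(f))$. Let $\A$ be an optimal algorithm for the decision problem in the strong model. Its alphabet is $\Sigma=\bin\times\bin\times\{0,1,*,\dagger\}$.

For $z\in Z_f$, let $\widehat z$ be the punctured string over $\Sigma$ that has the same holes as $z$, and has $\widehat z_i=(z_i,z_i,z_i)$ at every other position. Choose $x\in f^{-1}(0)$ and $y\in f^{-1}(1)$ with $z=[x,y,\bot]$. Then $\langle x,y,*\rangle$ and $\langle x,y,\dagger\rangle$ are both completions of $\widehat z$. The algorithm $\A$ outputs $*$ with probability at least $2/3$ on the first, and at most $1/3$ on the second. So its final states on them are at distance at least $1/3$.

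By Theorem~\ref{thm:find}, a hole of $\widehat z$ can be found with $O(\ds(f))$ queries to $\widehat z$. Each of these costs two queries to $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges} Part 1 and Theorem~\ref{thm:main} Part 2]
Let $\A$ attain $\QD(f)$. Each $[x,y,\bot]\in Z_f$ has the completions $x$ and $y$. Discarding a register cannot increase trace distance, so $\|\psi_x-\psi_y\|\ge1/6$. Theorem~\ref{thm:find} and (\ref{eq:zf}) give $\QS(f)=O(\QD(f))$. Finally, $\QD(f)\le\Q(f)$.
\end{proof}

The next proof uses the passage from an arbitrary pair of inputs to a sensitive edge, as in the classical arguments of \cite{BK18} and \cite{San24}.

\begin{proof}[Proof of Theorem~\ref{thm:edges} Part 2]
Clearly $\QS^1(f)\le\QS(f)$. For the converse, define an algorithm $\A$ over the alphabet $\Sigma=\{0,1,*\}$ as follows. It runs an algorithm that attains $\QS^1(f)$, queries the position returned, and accepts if and only if it sees a $*$.

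Let $z=[x,y,\bot]\in Z_f$. Walk from $x$ to $y$ by flipping the differing bits one at a time. Since $f$ is total, the walk crosses a sensitive edge $\{w,w^{\oplus i}\}$, where $i$ is a hole of $z$. Let $w'$ be $w$ with its $i$th bit replaced by $*$. Both $w$ and $w'$ are completions of $z$ over $\Sigma$. The algorithm $\A$ never accepts $w$, and it accepts $w'$ with probability at least $2/3$. Theorem~\ref{thm:find} with $\delta=2/3$, together with (\ref{eq:zf}), gives $\QS(f)=O(\QS^1(f))$.
\end{proof}

\section{Sabotage complexity and degree}
\label{sec:degree}
In this section we prove Theorem~\ref{thm:deg}. Let $d=\deg(f)$ and $q=\QS(f)$. Choose a monomial of degree $d$ in the polynomial of $f$, and fix all other variables to $0$. This gives a function $g:\bin^d\to\bin$ of degree $d$.

For $x\in\bin^d$ and $i\in[d]$, let $x^{*i}$ be $x$ with its $i$th bit replaced by $*$. If $\{x,x^{\oplus i}\}$ is sensitive for $g$, then $x^{*i}$, padded with zeros, is a sabotaged input of $f$.

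Define an algorithm $\B$ on $\{0,1,*\}^d$ as follows. It runs an optimal algorithm for the index problem $O(\log(2d))$ times, queries the positions returned, and accepts if and only if it sees a $*$. It makes $T=O(q\log(2d))$ queries and never accepts a string in $\bin^d$. Let $p_i(x)$ be the probability that $\B$ accepts $x^{*i}$. This does not depend on $x_i$. We choose the number of repetitions so that
\begin{equation}
\label{eq:pi}
p_i(x)\ge1-\frac{1}{2\sqrt d}\qquad\text{whenever }g(x)\ne g(x^{\oplus i}).
\end{equation}

\subsection*{Two signed matrices}
On the space with basis $\{\ket{x}\mid x\in\bin^d\}$, define
\[
\gamma_i\ket{x}=(-1)^{x_1+\cdots+x_{i-1}}\ket{x^{\oplus i}}\qquad(i\in[d]).
\]
These are Hermitian involutions, and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\ne j$. Moreover, $\gamma_i$ commutes with every operator of the form $\sum_x\proj{x}\otimes V_x$ in which $V_x$ does not depend on $x_i$. Regard $p_i$ as a diagonal matrix, and put
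\[
A=\sum_{i=1}^d\gamma_i\qquad\text{and}\qquad H=\sum_{i=1}^dp_i\gamma_i .
\]
The matrix $A$ is Huang's signed adjacency matrix \cite{Hua19}. The matrix $H$ is Hermitian because $p_i$ commutes with $\gamma_i$. We bound $\|AH+HA\|$ from both sides.

\begin{lemma}
\label{lem:lower}
$\|AH+HA\|\ge d$.
\end{lemma}
\begin{proof}
We first recall Huang's argument. Since $A^2=dI$ and $A$ has trace zero, the eigenspace of $A$ for the eigenvalue $\sqrt d$ has dimension $2^{d-1}$. Since $g$ has degree $d$, we have $\sum_x(-1)^{g(x)+|x|}\ne0$. So for some $b\in\bin$, the set $W=\{x\mid g(x)+|x|\equiv b\pmod 2\}$ has more than $2^{d-1}$ elements. Counting dimensions, there is a unit vector $v$ supported on $W$ with $Av=\sqrt d\,v$.

Every edge with both ends in $W$ is sensitive. By (\ref{eq:pi}), the principal submatrix of $A-H$ on $W$ has entries of absolute value at most $1/(2\sqrt d)$. It has at most $d$ non-zero entries in each row and column, so its norm is at most $\sqrt d/2$. Hence $v^*Hv\ge\sqrt d/2$, and
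\[
v^*(AH+HA)v=2\sqrt d\;v^*Hv\ge d .\qedhere
\]
\end{proof}

\subsection*{A hybrid argument for all edges}
\begin{lemma}
\label{lem:upper}
$\|AH+HA\|\le24T^3$.
\end{lemma}
\begin{proof}
We work in the tensor product of the space above with the workspace of $\B$. Define
\[
\bO=\sum_x\proj{x}\otimes O_x\qquad\text{and}\qquad\bO_i=\sum_x\proj{x}\otimes O_{x^{*i}} .
\]
The block of $\bO$ for query index $j\in[d]$ is a unitary that depends on $x$ only through $x_j$. So it commutes with every $\gamma_k$ with $k\ne j$. The same holds for $\bO_i$. Therefore
\begin{equation}
\label{eq:Acomm}
\|[A,\bO]\|\le2\qquad\text{and}\qquad\|[A,\bO_i]\|\le2 .
\end{equation}
Let $\bB$ and $\bB_i$ be the circuit of $\B$ with the oracles $\bO$ and $\bO_i$, respectively. Let $\Pi$ be the projector onto acceptance, and let $\iota$ be the isometry $\ket{x}\mapsto\ket{x}\otimes\ket{0}$. Define $a_i=\Pi\bB_i\iota$. Then $a_i^*a_i=p_i$. Also $\gamma_ia_i=a_i\gamma_i$, because $x^{*i}$ does not depend on $x_i$. Introduce one more register, with basis $\ket{1},\ldots,\ket{d}$, and put
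\[
a=\sum_{i=1}^d\ket{i}\otimes a_i\qquad\text{and}\qquad C=\sum_{i=1}^d\proj{i}\otimes\gamma_i .
\]
Then $C$ is unitary, $H=a^*Ca$, and $AC+CA=2I$.

We next bound $\|a\|$ and $\|Aa-aA\|$. Let $E_i$ project the index register onto $\ket{i}$, so that $\bO_i-\bO=(\bO_i-\bO)E_i$. Let $\bB^{<t}$ be the part of $\bB$ before its $t$th query, and let $\bB_i^{>t}$ be the part of $\bB_i$ after its $t$th query. Since $\B$ never accepts a string without a $*$, we have $\Pi\bB\iota=0$. Replacing the oracles one at a time gives
\[
a_i=\Pi(\bB_i-\bB)\iota=\sum_{t=1}^T\Pi\,\bB_i^{>t}(\bO_i-\bO)E_i\,\bB^{<t}\iota .
\]
Hence $a=\sum_{t=1}^T\Pi L_tNE\,\bB^{<t}\iota$, where
\[
L_t=\sum_i\proj{i}\otimes\bB_i^{>t},\qquad N=\sum_i\proj{i}\otimes(\bO_i-\bO),\qquad E=\sum_i\ket{i}\otimes E_i .
\]
Here $L_t$ and $\bB^{<t}$ are unitary, $\|N\|\le2$, and $\|E\|\le1$ because the $E_i$ are orthogonal projectors. Thus
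\begin{equation}
\label{eq:anorm}
\|a\|\le2T .
\end{equation}
The maps $\Pi$, $E$ and $\iota$ commute with $A$. By (\ref{eq:Acomm}), we have $\|[A,L_t]\|\le2(T-t)$, $\|[A,N]\|\le4$ and $\|[A,\bB^{<t}]\|\le2(t-1)$. So the commutator of $A$ with the $t$th summand of $a$ has norm at most $4(T-t)+4+4(t-1)=4T$. Summing over $t$,
\begin{equation}
\label{eq:acomm}
\|Aa-aA\|\le4T^2 .
\end{equation}
Finally,
\[
AH+HA=a^*(AC+CA)a+(Aa^*-a^*A)Ca+a^*C(aA-Aa).
\]
By (\ref{eq:anorm}) and (\ref{eq:acomm}), the three terms have norms at most $8T^2$, $8T^3$ and $8T^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Lemmata~\ref{lem:lower} and~\ref{lem:upper} give $d\le24T^3=O(q^3\log^3(2d))$. This implies that $\log(2d)=O(\log(2q))$, and hence that $d=O(q^3\log^3(2q))$. By Facts~\ref{fact:mid} and~\ref{fact:bs}, $\D(f)\le\bs(f)\cdot d=O(q^5\log^3(2q))$.
\end{proof}

\appendix
\section{Proof of Claim~\ref{clm:adv}}
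\label{app:claim}
We use the following case of the state conversion theorem.

\begin{fact}[\cite{LMR11}]
\label{fact:conv}
Let $Z$ be a set of strings of length $n$ over a finite alphabet, and let $(\tau_z)_{z\in Z}$ be unit vectors. Suppose that there are vectors $u_{z,i}$ and $v_{z,i}$ such that, for all $z,z'\in Z$,
\[
1-\langle\tau_z,\tau_{z'}\rangle=\sum_{i:\,z_i\ne z'_i}\langle u_{z,i},v_{z',i}\rangle,\qquad\sum_i\|u_{z,i}\|^2\le K,\qquad\sum_i\|v_{z,i}\|^2\le K .
\]
Then there is a quantum algorithm with $O(1+K)$ queries whose final state on each $z\in Z$ is within distance $1/10$ of $\tau_z\otimes\ket{0}$. The implied constant is absolute.
\end{fact}

\begin{proof}[Proof of Claim~\ref{clm:adv}]
We may assume that $\Adv(Z)$ is finite. Let $J$ be the all-ones $Z\times Z$ matrix. Consider the semidefinite program that minimizes $K$ subject to
\begin{equation}
\label{eq:primal}
\sum_{i=1}^n\Psi_i+\sum_{i=1}^n\Delta_i\circ(X_i-Y_i)=J,\qquad\sum_{i=1}^n(X_i+Y_i)[z,z]\le K\quad\text{for all }z\in Z.
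\end{equation}
Here $\Psi_i,X_i,Y_i$ are real positive semidefinite matrices, and $\Psi_i$ is supported on $Z_i\times Z_i$.

The dual program has a symmetric matrix $M$ for the equation and a probability vector $\mu$ on $Z$ for the inequalities. It maximizes $\sum_{z,z'}M[z,z']$ subject to
\[
M[Z_i,Z_i]\preceq0\qquad\text{and}\qquad-\diag(\mu)\preceq M\circ\Delta_i\preceq\diag(\mu)\qquad\text{for all }i\in[n].
\]
The point with $M=-I$ and uniform $\mu$ is strictly feasible. Taking convex combinations with it shows that the dual value is the supremum over feasible points with $\mu>0$. For such a point, put
\[
\Gamma=\diag(\mu)^{-1/2}M\diag(\mu)^{-1/2}\qquad\text{and}\qquad\varphi_z=\sqrt{\mu_z}.
\]
Then $\Gamma$ satisfies both conditions of Definition~\ref{def:adv}, $\varphi$ is a unit vector, and the objective equals $\varphi^*\Gamma\varphi\le\Adv(Z)$. So the dual is strictly feasible and bounded. By strong duality, (\ref{eq:primal}) has a solution with $K\le\Adv(Z)$.

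Write $\Psi_i$, $X_i$ and $Y_i$ as the Gram matrices of real vectors $(\tau_{z,i})_z$, $(\alpha_{z,i})_z$ and $(\beta_{z,i})_z$. Then $\tau_{z,i}=0$ unless $i$ is a hole of $z$. Define
\[
\tau_z=\sum_{i=1}^n\ket{i}\otimes\tau_{z,i},\qquad u_{z,i}=\alpha_{z,i}\oplus\beta_{z,i},\qquad v_{z,i}=\alpha_{z,i}\oplus(-\beta_{z,i}).
\]
Each $\Delta_i$ has zero diagonal, so the equation in (\ref{eq:primal}) shows that each $\tau_z$ is a unit vector. The hypotheses of Fact~\ref{fact:conv} are now exactly the constraints (\ref{eq:primal}). Measuring the first register of $\tau_z$ always yields a hole of $z$. The same measurement on the final state of the algorithm from Fact~\ref{fact:conv} therefore yields a hole with probability at least $9/10$.
\end{proof}

\end{document}
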